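\documentclass[preprint,aps,pre,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\ave}[1]{\left\langle #1 \right\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\qm}{q_{\min}}
\newcommand{\qM}{q_{\max}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Parisi's hierarchy from synchronous Monte Carlo dynamics without a multi-time-scale ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kabashima recently derived Parisi's solution of the Sherrington--Kirkpatrick (SK) model from synchronous Monte Carlo (SyncMC) dynamics under the two assumptions of Sompolinsky and Zippelius: a hierarchy of widely separated time scales, and a reduced fluctuation--dissipation relation on each of them.
We replace these assumptions on two-time functions by a condition on two numbers, namely that the mean square and the Thouless--Anderson--Palmer free energy of the time-averaged spins approach their equilibrium values.
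Starting from the dynamical mean-field equations, we prove that this condition implies the Parisi equations on every scale, dynamic ultrametricity, weak ergodicity breaking, and a fluctuation--dissipation ratio equal to Parisi's $x(q)$.
In zero field the last statement also uses boundedness of the susceptibility.
No perturbation of the Hamiltonian and no stochastic stability are involved.
The condition is necessary as well as sufficient, so it cannot be weakened.
The proof rests on a sum rule that writes the excess free energy as a sum of nonnegative terms, one of which consists of the contributions specific to SyncMC.
We do not prove that the condition is met.
The sum rule holds in either case, and it shows that a permanent memory of the initial configuration prevents equilibration.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The equilibrium theory of the Sherrington--Kirkpatrick (SK) model \cite{SK} is settled.
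Parisi's free energy \cite{Parisi} is exact \cite{Guerra,Talagrand}, and his order parameter $x(q)$ is now known to increase on a whole interval throughout the spin-glass phase \cite{Lopatto0,LopattoH}.
The dynamical reading of $x(q)$ still rests on an ansatz.
Sompolinsky and Zippelius \cite{Sompolinsky,SZ}, and Cugliandolo and Kurchan for relaxation from a random configuration \cite{CK}, postulate that (i) the correlation decays on a hierarchy of widely separated time scales, and (ii) on each scale the response obeys the fluctuation--dissipation relation with a reduced ratio $x$.

Kabashima \cite{K} has carried this construction over to synchronous Monte Carlo (SyncMC) \cite{SyncMC}, an exact sampler that updates all spins in parallel.
He proved the fluctuation--dissipation relation of SyncMC in equilibrium and derived its dynamical mean-field theory.
He then argued from (i) and (ii) that the terms specific to SyncMC drop out and that the Parisi equations follow.
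The two assumptions were not derived.

Here we determine exactly what is needed for this picture.
Average each spin over a long time window, and compute the mean square and the Thouless--Anderson--Palmer (TAP) free energy \cite{TAP} of the result.
We prove that if these two numbers tend to their equilibrium values, then the Parisi equations, the separation of time scales and the ratio $x(q)$ all follow, the last under a boundedness condition in zero field.
Conversely, the conclusions of Ref.~\cite{K} imply the convergence of the two numbers.
The proof has three ingredients.

\begin{enumerate}
\item \textbf{A fluctuation--dissipation bound out of equilibrium.}
The violation of the equilibrium relation at one step is controlled by the entropy produced in that step (Sec.~\ref{sec:fdt}).
\item \textbf{A sum rule for the excess free energy.}
Averaging over the noise of the effective spin gradually turns the time-averaged spin into a martingale.
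The excess free energy bounds the distance of this martingale from Parisi's local magnetisation, and it also bounds the terms specific to SyncMC (Sec.~\ref{sec:sumrule}).
\item \textbf{Branching.}
The martingales of two equilibrated windows coincide up to the level of their overlap and have independent driving noises beyond it.
This yields ultrametricity and, with the first ingredient, the ratio $x(q)$ (Sec.~\ref{sec:scales}).
\end{enumerate}

Several of the tools are borrowed.
The control representation of the Parisi equation is due to Auffinger and Chen \cite{AC1}, and its martingale form to Refs.~\cite{EMS,Mourrat}.
Attaching a tree or a martingale to an algorithm by partly resampling its input is an idea of Huang, Sellke and Sun \cite{HS,HSS}.
The closest earlier link between statics and aging is that of Franz, M\'ezard, Parisi and Peliti \cite{FMPP}, which needs equilibration for a whole family of perturbed Hamiltonians together with stochastic stability.
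Our contribution is the theorem of Sec.~\ref{sec:result}, which obtains the two-time structure from two observables of the unperturbed model.
We take the mean-field equations of Ref.~\cite{K} as the description of the limit $N\to\infty$, and prove the rest.

\section{Synchronous Monte Carlo and its effective process}
\label{sec:syncmc}

The energy of $N$ Ising spins is $-\frac12\bm\sigma\tr J\bm\sigma-H\sum_i\sigma_i$, with $H\ge0$ and symmetric Gaussian couplings of variance $1/N$.
The temperature is $T=1/\beta$.
Fix $c>2$, so that $A=J+c$ is positive definite for large $N$; a scalar added to a matrix stands for a multiple of the identity.
One step of SyncMC draws
\begin{equation}
 \bm h(t)=A\bm\sigma(t)+H+\bm\xi(t),\qquad \bm\xi(t)\sim\mathcal N(0,TA),
\end{equation}
and then draws the $\sigma_i(t+1)$ independently, with means $\tanh\beta h_i(t)$.
These are the two conditional distributions of a joint distribution $\pi(\bm\sigma,\bm h)$ whose spin marginal is the Boltzmann distribution $\pi$ \cite{K}.
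The initial spins are independent and unbiased.

For $N\to\infty$ at fixed times, site averages are given by the effective process \cite{K}
\begin{align}
 h(t)&=H+c\,\sigma(t)+\sum_{s<t}R(t,s)\sigma(s)+\varphi(t),\label{eq:h}\\
 \Sigma&=C+T\,(c+R+R\tr),\label{eq:Sigma}\\
 C(t,s)&=\ave{\sigma(t)\sigma(s)},\qquad
 R(t,s)=\beta\ave{\sigma(t)[\sigma(s+1)-\tanh\beta h(s)]}\quad(t>s),\label{eq:CR}
\end{align}
with the same update rule.
Here $\varphi$ is a centred Gaussian process with covariance matrix $\Sigma$, and $R(t,s)=0$ for $t\le s$.
We write $\|Y\|=\langle Y^2\rangle^{1/2}$, and $|a|$ for the Euclidean norm of a sequence.
Four elementary properties will be used.

\paragraph*{Integration by parts.}
The mean of $\sigma(t)$ given $\varphi$ is smooth, and its derivative in $\varphi(s)$ has average $R(t,s)$.
Hence, for any centred $\psi$ that is jointly Gaussian with $\varphi$ and independent of the randomness of the spin updates,
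\begin{equation}
 \ave{\sigma(t)\psi}=\sum_sR(t,s)\ave{\varphi(s)\psi}.
 \label{eq:ibp}
\end{equation}

\paragraph*{Size of the response.}
The variables $\sigma(s+1)-\tanh\beta h(s)$ are orthogonal and have norm at most one.
Bessel's inequality gives
\begin{equation}
 \sum_sR(t,s)^2\le\beta^2 .
 \label{eq:Rsq}
\end{equation}

\paragraph*{Positivity.}
Write $\sigma(0)=\operatorname{sgn}\zeta(0)$ and $\sigma(t+1)=\operatorname{sgn}[h(t)+\ell(\zeta(t+1))]$, where the $\zeta(t)$ are independent standard Gaussians and $\ell$ is the increasing odd function that reproduces the update rule.
If the rows of $R$ up to time $t$ are nonnegative, then $\sigma(t+1)$ is nondecreasing in $\zeta$, $\varphi$ and $H$ at fixed $R$, so the next row is nonnegative too.
Thus $R\ge0$.
At $H=0$ the spin is odd in $(\zeta,\varphi)$, so $\ave{\sigma(t)}=0$ there and $\ave{\sigma(t)}\ge0$ for $H>0$.

\paragraph*{Energy.}
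For $t\le s$ the noise $\bm\xi(s)$ is independent of $\bm\sigma(t)$.
So $N^{-1}\langle\bm\sigma(t)\tr J\bm\sigma(s)\rangle$ tends to $\ave{\sigma(t)[h(s)-H-c\sigma(s)]}$.
Equations~\eqref{eq:h}, \eqref{eq:Sigma} and \eqref{eq:ibp}, with $R(t,s)=R^2(t,s)=0$, give
\begin{equation}
 N^{-1}\ave{\bm\sigma(t)\tr J\bm\sigma(s)}\to(RC+CR\tr+TRR\tr)(t,s).
 \label{eq:energy}
\end{equation}
By symmetry this holds for all $t$ and $s$.

\section{Fluctuation--dissipation bound out of equilibrium}
\label{sec:fdt}

In this section $N$ is finite, $C$ and $R$ are averaged over sites, and $\|\bm Y\|^2=N^{-1}\sum_i\langle Y_i^2\rangle$.
Let $Nk_s$ be the relative entropy of the distribution of $\bm\sigma(s)$ with respect to $\pi$.
The first bound below extends the equilibrium relation of Ref.~\cite{K}; it is a discrete-time counterpart of the bound of Cugliandolo, Dean and Kurchan \cite{CDK}.

\paragraph*{Proposition 1.}
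For any symmetric $J$ with $A$ positive definite, any $t>s$ and any finite sequence $a$,
\begin{align}
 \bigl|R(t,s)-\beta[C(t,s+1)-C(t,s)]\bigr|&\le\beta\sqrt{2(k_s-k_{s+1})},\label{eq:fdt}\\
 \Bigl\|\sum_sa_s[\bm\sigma(s+1)-\bm\sigma(s)]\Bigr\|&\le\bigl(2+\sqrt{2k_0}\bigr)|a|.\label{eq:incr}
\end{align}

\paragraph*{Proof.}
We split a step into forward and backward martingale differences, in the manner of Ref.~\cite{LZ}.
Put $\bm\mu_s=\tanh\beta\bm h(s)$ and $\bm\mu_s^-=\mathbb E[\bm\sigma(s)\mid\bm h(s)]$.
Then
\begin{equation}
 \bm\sigma(s+1)-\bm\sigma(s)=\bm d_s^+-\bm d_s^--\bm\delta_s,
 \label{eq:split}
\end{equation}
with $\bm d_s^+=\bm\sigma(s+1)-\bm\mu_s$, $\bm d_s^-=\bm\sigma(s)-\bm\mu_s^-$ and $\bm\delta_s=\bm\mu_s^--\bm\mu_s$.
By the Markov property, $\bm d_s^+$ is orthogonal to all functions of the variables up to $\bm h(s)$, and $\bm d_s^-$ to all functions of the variables from $\bm h(s)$ onwards.
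Each of the two families is therefore orthogonal, with norms at most one.

The pair $(\bm\sigma(s),\bm h(s))$ has relative entropy $Nk_s$ with respect to $\pi(\bm\sigma,\bm h)$.
By the chain rule this is the relative entropy of $\bm h(s)$, which is at least $Nk_{s+1}$, plus that of $\bm\sigma(s)$ given $\bm h(s)$.
Since $\pi(\bm\sigma\mid\bm h)$ is a product, the second part is at least the sum of its single-site values.
Pinsker's inequality then gives $\|\bm\delta_s\|^2\le2(k_s-k_{s+1})$.

The site-averaged product of Eq.~\eqref{eq:split} with $\beta\bm\sigma(t)$ gives Eq.~\eqref{eq:fdt}, because $\bm d_s^+$ produces $R(t,s)$ and $\bm d_s^-$ produces zero.
Summing Eq.~\eqref{eq:split} against $a$ and using $\sum_s\|\bm\delta_s\|^2\le2k_0$ gives Eq.~\eqref{eq:incr}. $\square$

For random initial spins $k_0\le\beta(\|J\|_{\rm op}+2H)\to2\beta(1+H)$.
In the effective process the left side of Eq.~\eqref{eq:fdt}, maximised over $t$, is thus square summable in $s$.
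This establishes the ratio $x=1$ for time differences of order one.
Equation~\eqref{eq:incr} involves only $C$, so it also passes to the limit.
Its dual form is
\begin{equation}
 \sum_s\ave{Y[\sigma(s+1)-\sigma(s)]}^2\le\Lambda^2\|Y\|^2,\qquad\Lambda=2+2\sqrt{\beta(1+H)},
 \label{eq:bessel}
\end{equation}
for every random variable $Y$.

\section{Parisi's solution and the equilibration condition}
\label{sec:result}

\subsection{Facts from the equilibrium theory}

Let $x(q)$ be the minimiser of the Parisi functional, and let
\begin{equation}
 \partial_q\phi=-\tfrac12\bigl[\partial_h^2\phi+\beta x(q)(\partial_h\phi)^2\bigr],\qquad\phi(1,h)=T\ln2\cosh\beta h .
 \label{eq:pde}
\end{equation}
The equilibrium free energy is given by $-f_{\rm eq}=\phi(0,H)-\frac\beta2\int_0^1q\,x(q)\,\dd q$.
Put $m=\partial_h\phi$ and $D=\partial_h^2\phi$.
Then $|m|\le1$, $0<D\le\beta$, and all derivatives of $\phi$ in $h$ are bounded and continuous \cite{AC1,AC2}.

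We work in the phase with broken replica symmetry, which at $H=0$ is $T<1$.
There the support of $\dd x$ is an interval $[\qm,\qM]$ with $\qm<\qM<1$, the function $x$ is smooth inside it, and $\qm=0$ exactly when $H=0$ \cite{Lopatto0,LopattoH}.
For $q\ge\qM$ one has $\phi=T\ln2\cosh\beta h+\frac\beta2(1-q)$.

The field distribution $P(q,h)$ of Refs.~\cite{SD,K} is the distribution of the diffusion
\begin{equation}
 \dd X_q=\dd W_q+\beta x(q)\,m(q,X_q)\,\dd q,\qquad X_0=H,
 \label{eq:sde}
\end{equation}
where $W$ is a Brownian motion.
Along it, $\dd m=D\,\dd W$ and $\dd D=\partial_hD\,\dd W-\beta xD^2\dd q$.
The function $\Gamma(q)=\langle m(q,X_q)^2\rangle$ equals $q$ on the support \cite{AC2}.
Since $\dot\Gamma=\langle D^2\rangle$ and $\ave D=\beta(1-\qM)$ at $\qM$, it follows that
\begin{equation}
 \ave{D^2}=1\ \text{ on }[\qm,\qM],\qquad
 \ave D=\chi(q)\equiv\beta\int_q^1x(q')\,\dd q'\ \text{ on }[0,\qM].
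 \label{eq:marginal}
\end{equation}
For $H>0$, on $[0,\qm)$, the function $\Gamma$ is positive and strictly convex.
Hence $\dot\Gamma<1$ and $\Gamma(q)>q$ there, and $q/\Gamma(q)$ increases strictly from $0$ to $1$.

Let $\nu$ be the measure with density $\beta x(q)$ on $[0,\qM)$ and an atom $\beta(1-\qM)$ at $\qM$.
Its tail is $\chi$, so for $q\le\qM$
\begin{equation}
 \int\min(q,q')\,\nu(\dd q')=\int_0^q\chi,\qquad
 \iint\min(q,q')\,\nu(\dd q)\nu(\dd q')=\int_0^{\qM}\chi^2 .
 \label{eq:nu}
\end{equation}

\subsection{Condition and main result}

A \emph{window} is a set $I=\{t,\dots,t+L-1\}$ of consecutive times, and $p$ is the uniform probability vector on it.
Define
\begin{gather*}
 \bs_I=\sum_sp(s)\sigma(s),\qquad\varphi_I=\sum_sp(s)\varphi(s),\qquad q_I=\ave{\bs_I^2},\qquad C_{II'}=\ave{\bs_I\bs_{I'}},\\
 R_I=R\tr p,\qquad C_I(s)=\ave{\bs_I\sigma(s)},\qquad r_I=\sum_sR_I(s)\sigma(s).
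\end{gather*}
The average of $h$ over the window is $H+c\bs_I+r_I+\varphi_I$, so $r_I$ is the averaged reaction term.
The TAP free energy $f_I$ of the time-averaged spins is defined by
\begin{equation}
 -f_I=e_I+H\ave{\bs_I}+T\ave{S(\bs_I)}+\frac\beta4(1-q_I)^2,\qquad
 e_I=\lim_{N\to\infty}\frac{\langle\bar{\bm\sigma}_I\tr J\bar{\bm\sigma}_I\rangle}{2N},
 \label{eq:tap}
\end{equation}
where $S(m)$ is the entropy of a spin with mean $m$.
The \emph{excess} of the window is
\begin{equation}
 \eps_I=|f_I-f_{\rm eq}|+|q_I-\qM|+L^{-1/2}.
\end{equation}
Long-time limits are taken with $t\to\infty$ first and $L\to\infty$ second.
The equilibration condition is
\begin{equation}
 \lim_{L\to\infty}\limsup_{t\to\infty}\eps_I=0 .
 \tag{E}
\end{equation}
Constants in $O(\cdot)$ depend only on $\beta$, $H$ and $c$.
The symbol $\omega(\eps)$ denotes a nondecreasing function that tends to zero with $\eps$, and may be enlarged from line to line.

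\paragraph*{Theorem.}
The effective process has the following properties.
\begin{itemize}
\item[(a)] \emph{Parisi equations.}
Each window $I$ can be coupled to a solution $(W,X)$ of Eq.~\eqref{eq:sde} so that
\begin{gather*}
 \|\bs_I-\tanh\beta X_{\qM}\|+\|\varphi_I-W_{\qM}\|=O(\eps_I^{1/2}),\\
 \Bigl\|r_I-\int m(q,X_q)\,\nu(\dd q)\Bigr\|=O(\eps_I^{1/4}).
\end{gather*}
\item[(b)] \emph{Ultrametricity.}
Windows with excess at most $\eps$ satisfy
\begin{equation}
 C_{I_2I_3}\ge\min(C_{I_1I_2},C_{I_1I_3})-\omega(\eps).
 \label{eq:ultra}
\end{equation}
If $n$ such windows have mutual overlaps within $\eps$ of $q\in[\qm,\qM]$, the mean of their $\bs_I$ lies within $n^{-1/2}+\omega(\eps)$, in norm, of the variable $m(q,X_q)$ attached to any one of them.
\end{itemize}
If (E) holds, then also:
\begin{itemize}
\item[(c)] \emph{Weak ergodicity breaking.}
For every window $I'$,
\[
 \limsup_{t\to\infty}\bigl|\ave{\sigma(t)\bs_{I'}}-\qm\bigr|\le\omega(\eps_{I'}).
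\]
For $H=0$, $C(t,s)\to0$ as $t\to\infty$ for every fixed $s$.
\item[(d)] \emph{Fluctuation--dissipation ratio.}
Let $H>0$, or let $H=0$ and $\sup_t\sum_sR(t,s)<\infty$.
For every continuous $g$ with $g(0)=0$, in the long-time limit,
\begin{equation}
 \sum_sR_I(s)\,g\bigl(C_I(s)\bigr)\to\beta\int_0^{\qM}x(q)g(q)\,\dd q+\beta(1-\qM)\,g(\qM).
 \label{eq:fdr}
\end{equation}
\end{itemize}
Conversely, (E) holds if the distribution of $\bs_I$ tends to that of $\tanh\beta X_{\qM}$ and Eq.~\eqref{eq:fdr} holds for $g(q)=q$.

\medskip
By (a), the averaged field with the term $[c+\beta(1-\qM)]\bs_I$ removed is $X_{\qM}$, up to the stated errors.
By (b), the spin averaged down to the scale $q$ is $m(q,h)$, with $h$ distributed as $P(q,h)$.
These are the conclusions of Ref.~\cite{K}, with $x$ identified as the Parisi minimiser.
Parts (b) and (c) give assumption (i) in its continuum form (Sec.~\ref{sec:separation}).
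Part (d) is assumption (ii): the times at which the correlation lies between $q$ and $q+\dd q$ carry the response $\beta x(q)\,\dd q$.
The last term of Eq.~\eqref{eq:fdr} is the fast response, which time averaging collects at $\qM$.
The boundedness required at $H=0$ is itself a consequence of (ii).

\section{Sum rule for the excess free energy}
\label{sec:sumrule}

\subsection{Gradual averaging over the noise}

We reveal the noise $(\zeta,\varphi)$ continuously as a parameter $u$ runs from $-1$ to $1$.
Put $\theta=\min(1,1+u)$ and $u_+=\max(u,0)$.
Appendix~\ref{app:reveal} constructs two independent, continuous, centred Gaussian processes $\zeta_u$ and $\varphi_u$ with independent increments, which start at zero and end at $\zeta$ and $\varphi$.
Their covariance matrices are $u_+$ and
\begin{equation}
 \Sigma_u=\theta\,Q_u+u_+T\,(c+R+R\tr),\qquad
 Q_u(t,s)=\ave{\mathbb E_u[\sigma(t)]\,\mathbb E_u[\sigma(s)]},
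 \label{eq:Sigmau}
\end{equation}
where $\mathbb E_u$ is the expectation given the noise revealed up to $u$.
The entries of $Q_u$ are nonnegative and nondecreasing in $u$.
For $H=0$, $\Sigma_u=Q_u=0$ when $u\le0$, and $p\tr\Sigma_up$ increases strictly when $u>0$.
One may picture $Q_u$ as the overlap of two runs, whose couplings are partly correlated for $u<0$ and whose random numbers are partly correlated for $u>0$.

For a window $I$ let
\begin{equation}
 M_u=\mathbb E_u[\bs_I],\qquad B_u=\sum_sp(s)\varphi_u(s),\qquad v(u)=\ave{B_u^2}.
\end{equation}
Then $B_u=W_{v(u)}$ for a Brownian motion $W$, which we continue independently beyond $v(1)$.
This $W$ defines the diffusion $X$ of the theorem.

Primes will mark the quantities of a second window $I'$.
Equation~\eqref{eq:Rsq} gives $0\le(Rp)(t)\le\beta L^{-1/2}$, so Eq.~\eqref{eq:Sigmau} implies
\begin{equation}
 \kappa(u)\equiv\ave{B_uB_u'}=\theta\ave{M_uM_u'}+O(L^{-1/2}+L'^{-1/2}).
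 \label{eq:clock}
\end{equation}
In particular $v=\theta\langle M_u^2\rangle+O(L^{-1/2})$.
Thus $v(1)=\qM+O(\eta_I)$, where $\eta_I=|q_I-\qM|+L^{-1/2}$.
We assume that $\eta_I$ is small enough for $\qm<v(1)<1$.
Otherwise (a) is trivial, since all the norms in it are bounded.

\subsection{The sum rule}

Define
\begin{align}
 Y_u&=H+B_u+\beta\int_{-1}^ux(v)\,M\,\dd v,\\
 \Xi&=T\Bigl(c\,p\tr Rp+p\tr R^2p+\tfrac12|R_I|^2\Bigr),\\
 \mathcal B(m,h)&=T\ln2\cosh\beta h-mh-TS(m).
\end{align}
The term $\Xi$ comes from the part of the noise specific to SyncMC, and it is nonnegative because $R\ge0$.
The function $\mathcal B$ is $T$ times a relative entropy, so $\mathcal B\ge\frac T2(m-\tanh\beta h)^2$ by Pinsker's inequality.

\paragraph*{Proposition 2.}
\begin{equation}
 f_I-f_{\rm eq}=\Xi+\ave{\mathcal B(\bs_I,Y_1)}
 +\frac\beta2\int_{-1}^1x(v)\ave{[M-m(v,Y)]^2+(1-\theta)M^2}\dd v+O(\eta_I).
 \label{eq:sumrule}
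\end{equation}

\paragraph*{Proof.}
By Eq.~\eqref{eq:ibp}, $\ave{\bs_IB_1}=p\tr R\Sigma p$.
Comparing with Eq.~\eqref{eq:energy},
\begin{equation}
 e_I=p\tr RCp+\tfrac T2|R_I|^2=\ave{\bs_IB_1}-\Xi .
 \label{eq:eI}
\end{equation}
Since $\ave{\bs_IM_u}=\langle M_u^2\rangle$, the definitions of $Y$ and $\mathcal B$ give
\begin{equation}
 \ave{\bs_I(H+B_1)+TS(\bs_I)}=\ave{T\ln2\cosh\beta Y_1}-\ave{\mathcal B}-\beta\int x\ave{M^2}\dd v .
\end{equation}
It\^o's formula and Eq.~\eqref{eq:pde} give
\begin{equation}
 \ave{\phi(v(1),Y_1)}=\phi(0,H)+\frac\beta2\int x\ave{M^2-[M-m(v,Y)]^2}\dd v .
\end{equation}
As $|\partial_q\phi|\le\beta$, the left side equals $\ave{T\ln2\cosh\beta Y_1}+\frac\beta2(1-\qM)+O(\eta_I)$.
Insert these three identities into Eq.~\eqref{eq:tap}, and write $\langle M^2\rangle=v+(1-\theta)\langle M^2\rangle+O(\eta_I)$.
Apart from the terms displayed in Eq.~\eqref{eq:sumrule}, what remains of $-f_I$ is
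\[
 \phi(0,H)-\frac\beta2\int_0^{\qM}q\,x(q)\,\dd q-\frac\beta2(1-\qM)+\frac\beta4(1-\qM)^2 .
\]
The last two terms add up to $-\frac\beta2\int_{\qM}^1q\,\dd q$, so this is $-f_{\rm eq}$. $\square$

\subsection{The Parisi equations}

All the terms displayed in Eq.~\eqref{eq:sumrule} are nonnegative, so each is $O(\eps_I)$.
In particular,
\begin{equation}
 \Xi=O(\eps_I),\qquad|R_I|=O(\eps_I^{1/2}).
 \label{eq:small}
\end{equation}
Subtract Eq.~\eqref{eq:sde} from the definition of $Y$.
Since $D\le\beta$, Gronwall's inequality gives
\[
 \sup_u|Y_u-X_{v(u)}|\le\beta e^{\beta^2}\int x\,|M-m(v,Y)|\,\dd v ,
\]
and the right side has norm $O(\eps_I^{1/2})$.
The bound on $\ave{\mathcal B}$ then shows that $\bs_I$ is within $O(\eps_I^{1/2})$ of $m(v(1),X_{v(1)})$.
Both $M_u$ and $m(v(u),X_{v(u)})$ are martingales for $\mathbb E_u$, so
\begin{equation}
 \sup_u\|M_u-m(v(u),X_{v(u)})\|=O(\eps_I^{1/2}).
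 \label{eq:rigid}
\end{equation}
With $v(1)=\qM+O(\eps_I)$, this proves the first line of (a).

For $q\in[\qm,\qM]$, let $u_I(q)$ be the largest $u$ with $v(u)\le q$, and put $M_I(q)=M_{u_I(q)}$.
By Eq.~\eqref{eq:rigid}, $M_I(q)$ is within $O(\eps_I^{1/2})$ of $m(q,X_q)$, and $M_I(\qM)$ is within $O(\eps_I^{1/2})$ of $\bs_I$.
Equations~\eqref{eq:clock} and \eqref{eq:rigid} also give
\begin{equation}
 v=\theta\,\Gamma(v)+O(\eps_I^{1/2}).
 \label{eq:theta}
\end{equation}
Hence $\theta=1-O(\eps_I^{1/2})$ for $u\ge u_I(\qm)$.
For $H=0$ this is immediate, since $u_I(0)=0$.

Now project orthogonally onto the closed linear span of all the $\varphi_u(s)$.
By Eq.~\eqref{eq:ibp}, the projection of $\bs_I$ is $Z=\sum_sR_I(s)\varphi(s)$.
The projection of $\int D\,\dd W$ is $\int\ave D\dd W$.
Equations~\eqref{eq:marginal} and \eqref{eq:rigid} therefore give
\begin{equation}
 \Bigl\|Z-\int_0^{v(1)}\chi\,\dd W\Bigr\|=O(\eps_I^{1/2}).
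\end{equation}
By Eq.~\eqref{eq:Sigmau}, $\ave{ZB_u}=R_I\tr\Sigma_up$ differs from $\theta\ave{r_IM_u}$ by at most $2\Xi$.
Also $\|r_I\|\le\|Z\|\le1$, because $\Sigma-C$ and $R_I$ have nonnegative entries.
We conclude that
\begin{equation}
 \ave{r_IM_I(q)}=\int_0^q\chi+O(\eps_I^{1/2}),\qquad
 \|r_I\|^2\le\int_0^{\qM}\chi^2+O(\eps_I^{1/2}).
 \label{eq:reaction}
\end{equation}
Let $r^*=\int m(q,X_q)\,\nu(\dd q)$.
By Eqs.~\eqref{eq:nu} and \eqref{eq:reaction}, both $\|r^*\|^2$ and $\ave{r_Ir^*}$ equal $\int_0^{\qM}\chi^2+O(\eps_I^{1/2})$.
So $\|r_I-r^*\|^2=O(\eps_I^{1/2})$, which completes the proof of (a).

\section{Multi-time-scale structure}
\label{sec:scales}

\subsection{Branching and the separation of time scales}
\label{sec:separation}

\paragraph*{Proposition 3.}
If $\eps_I,\eps_{I'}\le\eps$, then $C_{II'}\ge\qm-\omega(\eps)$ and, for all $q,q'\in[\qm,\qM]$,
\begin{equation}
 \bigl|\ave{M_I(q)M_{I'}(q')}-\min(q,q',C_{II'})\bigr|\le\omega(\eps).
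 \label{eq:branch}
\end{equation}

The proof is in Appendix~\ref{app:branch}.
Its mechanism is marginal stability.
The overlap of the two martingales can keep growing only while $\ave{DD'}=1$.
By Eq.~\eqref{eq:marginal} this forces $D=D'$, which in turn forces the two paths to have agreed all along.

To prove (b), let $\lambda$ be the point of $[\qm,\qM]$ nearest to $\min(C_{I_1I_2},C_{I_1I_3})$.
The two numbers differ by at most $\omega(\eps)$, since overlaps are at most $\qM+\eps$.
By Eq.~\eqref{eq:branch}, $M_{I_2}(\lambda)$ and $M_{I_3}(\lambda)$ are both within $\omega(\eps)$ of $M_{I_1}(\lambda)$.
Their product therefore has mean at least $\lambda-\omega(\eps)$.
By Eq.~\eqref{eq:branch} again, this mean is at most $C_{I_2I_3}+\omega(\eps)$, which proves Eq.~\eqref{eq:ultra}.
For $n$ windows with mutual overlaps near $q$, expanding the square with Eq.~\eqref{eq:branch} gives
\[
 \Bigl\|\frac1n\sum_j\bs_{I_j}-M_{I_1}(q)\Bigr\|^2\le\frac{\qM-q}n+\omega(\eps).
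\]
This proves the rest of (b).

Under (E), parts (b) and (c) give the hierarchy of time scales.
Shifting a window by one step changes its overlaps by at most $2/L$.
By (c), the overlap with a late window therefore passes near every value in $(\qm,\qM)$.
Fix $q<q'$ in this interval.
By Eq.~\eqref{eq:ultra}, a chain of $n$ late windows with successive overlaps at least $q'$ has end-to-end overlap at least $q'-n\omega(\eps)$.
The number of successive relaxations to $q'$ needed for one relaxation to $q$ thus diverges.
Every value of $q$ has its own time scale, and no finite number of scales suffices.

The windows required in the second part of (b) also exist.
Choose each new window as the first one whose overlaps with all those already chosen have fallen to $q$.
One of these overlaps is close to $q$, and Eq.~\eqref{eq:ultra} makes all of them so.

\subsection{Loss of memory}

We first show that, along any sequence of windows with $\eps_I\to0$,
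\begin{equation}
 \ave{\sigma(s)[\bs_I-M_I(\qm)]}\to0\qquad\text{for each fixed }s.
 \label{eq:forget}
\end{equation}
Assume this for all $s'<s$, and let $u_-=u_I(\qm)$.
The entries of $\Sigma_u$ are nondecreasing.
Hence, for $u\ge u_-$ and $s'<s$,
\[
 0\le\ave{\varphi(s')(B_u-B_{u_-})}\le\ave{\sigma(s')[\bs_I-\theta(u_-)M_I(\qm)]}
 +T\Bigl[\frac cL+\frac\beta{\sqrt L}+R_I(s')\Bigr].
\]
The right side tends to zero, by the induction hypothesis, by Eq.~\eqref{eq:small}, and because $\theta(u_-)\to1$.

Along a subsequence, the joint Gaussian distribution of $W$, $\zeta(0),\dots,\zeta(s)$ and $\varphi(0),\dots,\varphi(s-1)$ converges.
In the limit, the increments of $W$ beyond $\qm$ are uncorrelated with all the other variables, including $W$ up to $\qm$, and so are independent of them.
The spin $\sigma(s)$ is a fixed, almost everywhere continuous function of these $\zeta$ and $\varphi$.
By Eq.~\eqref{eq:rigid}, we may replace $\bs_I-M_I(\qm)$ by $m(\qM,X_{\qM})-m(\qm,X_{\qm})$.
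This is a bounded continuous functional of $W$, and its average over the increments beyond $\qm$ vanishes.
Equation~\eqref{eq:forget} follows, the case $s=0$ included.

Now assume (E), and let $t_n\to\infty$.
By Eq.~\eqref{eq:bessel}, $C(t+1,s)-C(t,s)\to0$ as $t\to\infty$.
We can therefore choose windows $I_n$ that start at $t_n$ and grow so slowly that $\eps_{I_n}\to0$ and $C_{I_n}(s)-C(t_n,s)\to0$ for every $s$.
Then Eq.~\eqref{eq:forget} gives
\[
 C(t_n,s)-\ave{\sigma(s)M_{I_n}(\qm)}\to0 .
\]
For $H=0$ the second term is zero.
In general, its average over $s\in I'$ is eventually within $\omega(\eps_{I'})$ of $\qm$, by Proposition~3.
This proves (c).

\subsection{The ratio $x(q)$}

Let $\nu_I$ be the measure that puts mass $R_I(s)$ at the point $C_I(s)\in[0,1]$, for each $s$.
We must show that $\nu_I\to\nu$, apart from a possible atom at zero.
Take any sequence of windows with $\eps_I\to0$, and fix a small $\eps>0$.
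By (E) there are $L'$ and $s_0$ such that the windows $I_s=\{s,\dots,s+L'-1\}$ have excess at most $\eps$ for all $s\ge s_0$.

Since $|R_I|\to0$, the times $s<s_0$ carry vanishing mass.
The difference $\sigma(s)-\bs_{I_s}$ is a combination of fewer than $L'$ one-step increments, with coefficients of size at most one.
Equation~\eqref{eq:bessel} and the Cauchy--Schwarz inequality therefore give, for $\|Y\|\le1$,
\begin{equation}
 \sum_sR_I(s)\,\bigl|\ave{Y[\sigma(s)-\bs_{I_s}]}\bigr|\le\Lambda L'|R_I|\to0 .
 \label{eq:replace}
\end{equation}
Taking $Y=\bs_I$ and $Y=M_I(q)$, we may replace $\sigma(s)$ by $\bs_{I_s}$ both in $C_I(s)$ and in $\ave{r_IM_I(q)}$.

The total mass of $\nu_I$ is bounded by a constant $K$.
For $H=0$ this is assumed.
For $H>0$ it holds because $C_{II_s}\ge\qm/2$ for $s\ge s_0$, while
\[
 \sum_{s\ge s_0}R_I(s)C_{II_s}\le\ave{r_I\bs_I}+o(1)\le1+o(1).
\]

For $s\ge s_0$, Proposition~3 shows that $\ave{\bs_{I_s}M_I(q)}$ is within $\omega(\eps)$ of $\min(q,C_{II_s})$, and that $C_{II_s}$ is within $\omega(\eps)$ of $[\qm,\qM]$.
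With Eq.~\eqref{eq:reaction}, this gives
\begin{equation}
 \Bigl|\int\min(q,q')\,\nu_I(\dd q')-\int_0^q\chi\Bigr|\le K\omega(\eps)+o(1),\qquad\qm\le q\le\qM .
\end{equation}
Since $\eps$ is arbitrary, every weak limit of $\nu_I$ is carried by $[\qm,\qM]$ and satisfies the first identity in Eq.~\eqref{eq:nu} on that interval.
The right derivative in $q$ shows that its tail is $\chi$.
When $\qm>0$, the value at $q=\qm$ fixes its total mass as well.
The limit thus agrees with $\nu$ away from zero, which proves (d).

\subsection{Necessity of the condition}

Assume the two hypotheses of the converse.
The first gives $q_I\to\qM$, and shows that the last three terms of $-f_I$ in Eq.~\eqref{eq:tap} converge to their values for $\tanh\beta X_{\qM}$.
The second, with Eqs.~\eqref{eq:eI} and \eqref{eq:nu}, gives
\[
 e_I\ge\sum_sR_I(s)C_I(s)\to\int_0^{\qM}\chi .
\]
Now repeat the computation of Proposition~2 with $M=m(q,X_q)$ and $Y=X$, for which all the squares vanish.
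Using $\langle m\,W_{\qM}\rangle=\int_0^{\qM}\chi$, it yields
\[
 -f_{\rm eq}=\int_0^{\qM}\chi+H\ave m+T\ave{S(m)}+\frac\beta4(1-\qM)^2,\qquad m=\tanh\beta X_{\qM}.
\]
Hence $\limsup f_I\le f_{\rm eq}$.
Equation~\eqref{eq:sumrule} gives the opposite inequality, so (E) holds.
This completes the proof of the theorem. $\square$

\section{Observables for simulation}
\label{sec:observable}

The numbers $q_I$ and $f_I$ can be computed from one run, with no applied field and no second replica.
The theorem thus reduces a test of the multi-time-scale picture to the extrapolation of two one-time quantities.
We have not performed simulations.

Two consequences hold without assuming (E).
First, $\sigma(0)$ has zero mean and is independent of $W$.
Part (a) then gives, for every window,
\begin{equation}
 \ave{\bs_I\,\sigma(0)}^2=O(\eps_I).
 \label{eq:remanence}
\end{equation}
A remanent overlap with the initial configuration therefore keeps $(q_I,f_I)$ at a finite distance from $(\qM,f_{\rm eq})$.
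At $H=0$, part (c) excludes (E) whenever $C(t,s)$ fails to vanish as $t\to\infty$ for even one $s$.

Second, equilibration is incompatible with simple aging.
Suppose that the overlap of windows starting at $t$ and $\lambda t$ tends to a continuous function $\mathcal C(\lambda)$ on $\lambda\ge1$, with $\mathcal C(1)=\qM$.
Under (E), Eq.~\eqref{eq:ultra} gives $\mathcal C(\lambda)\ge\mathcal C(\sqrt\lambda)$.
Iterating yields $\mathcal C(\lambda)\ge\qM$, so $\mathcal C$ is constant.
A nonconstant scaling function of this kind therefore rules out (E).

\section{Discussion}
\label{sec:discussion}

For SyncMC in the SK model, the Sompolinsky--Zippelius hierarchy stands or falls with the relaxation of two one-time observables.
The sum rule ties each equilibrated window to the Parisi diffusion, and marginal stability arranges these diffusions on a tree.
The time scales and the ratio $x(q)$ are then read off from the tree.

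\paragraph*{Relation to earlier work.}
References~\cite{Sompolinsky,SZ,CK,K} start from the two-time structure and arrive at the Parisi equations.
Here that structure is a conclusion, and the hypothesis is implied by the results of that route.
Franz \textit{et al.}\ \cite{FMPP} identify the fluctuation--dissipation ratio with the static $x(q)$ by differentiating with respect to random perturbations, an argument aimed at short-range systems.
References~\cite{Kurchan,FK} develop the link through multithermalisation and time reparametrisation.
Our argument uses no perturbation, and it gives ultrametricity and loss of memory together with the ratio.

The uniqueness of the optimal martingale in the static problem is known \cite{Mourrat}, and message-passing algorithms are designed to follow it \cite{Montanari,EMS}.
Proposition~2 shows that SyncMC has to follow it if it equilibrates.
Comparing two correlated Parisi diffusions, as in Appendix~\ref{app:branch}, is familiar from Chen's work on overlap positivity and disorder chaos \cite{Chen}.

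\paragraph*{Limitations.}
We have not decided whether (E) holds, and it may fail.
Bernaschi \textit{et al.}\ \cite{Bernaschi} found numerical evidence, for single-spin updates, that mean-field spin glasses keep a permanent memory of early configurations.
If the same is true of SyncMC, then (E) is false by part (c), and so are the combined predictions of Ref.~\cite{K} for the field distribution and the ratio.

The effective process is taken from Ref.~\cite{K}, where it is derived by a saddle-point calculation.
The function $\omega$ comes from compactness and is not explicit.
Parts (b) and (d) concern time-averaged spins.
They do not presuppose, or prove, that $C$ is monotone in its time arguments; when it is, they reduce to the usual triangle relation and fluctuation--dissipation plot.

\paragraph*{Outlook.}
The remaining question is whether $\eps_I$ vanishes at long times, after a quench or after slow cooling.
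Equation~\eqref{eq:remanence} offers one way to a negative answer, since a positive lower bound on $C(t,0)$ would suffice.
The sum rule should also adapt to other dynamics with a Gaussian cavity field and a nonnegative response.

\appendix

\section{Construction of the revealed noise}
\label{app:reveal}

Let $\zeta_u$ consist of independent Brownian motions in the time $u_+$.
We construct $\varphi_u$ by induction on the number of time steps.
Write $\delta$ for an increment from $u$ to $u'>u$, and $\succeq$ for the order of symmetric matrices.

Suppose that $\varphi_u(0),\dots,\varphi_u(n-1)$ have been constructed, with a continuous covariance $\Sigma_u$ that obeys Eq.~\eqref{eq:Sigmau}.
Suppose also that $\delta\Sigma$ has nonnegative entries and that $\delta\Sigma\succeq T\delta u_+$.
For $n=0$ there is nothing to assume.
The spins $\sigma(0),\dots,\sigma(n)$ depend only on these variables and on $\zeta$.
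So $\mathsf M_u(t)=\mathbb E_u[\sigma(t)]$ and $Q_u$ are defined for times up to $n$, with $Q_1=C$ and
\[
 \delta Q=\ave{\delta\mathsf M\,\delta\mathsf M\tr}\succeq0 .
\]
Approximating the spins in norm by Lipschitz functions of the noise shows that $Q_u$ is continuous in $u$.

Given the noise up to $u$, each $\mathsf M_{u'}(t)$ is a nondecreasing function of a Gaussian increment whose covariances are nonnegative.
Pitt's theorem states that such functions are nonnegatively correlated \cite{Pitt}.
Hence $\delta Q$ has nonnegative entries.
So does $Q_{-1}(t,s)=\ave{\sigma(t)}\ave{\sigma(s)}$.

Define $\Sigma_u$ for times up to $n$ by Eq.~\eqref{eq:Sigmau}.
It extends the previous matrix, runs from $0$ to $\Sigma$, and has nondecreasing entries.
For $u'\le0$,
\[
 \delta\Sigma=\theta(u')\,\delta Q+Q_u\,\delta\theta\succeq0 .
\]
For $u\ge0$, Eq.~\eqref{eq:ibp} gives $\langle\delta\mathsf M\,\delta\varphi\tr\rangle=R\,\delta\Sigma$, in which only the old coordinates of $\varphi$ appear.
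The covariance of $\delta\mathsf M-R\,\delta\varphi$ is positive semidefinite, so
\[
 \delta Q\succeq R\,\delta\Sigma\,R\tr\succeq T\delta u\,RR\tr .
\]
Therefore
\[
 \delta\Sigma\succeq T\delta u\,\bigl[(1+R)(1+R)\tr+c-1\bigr]\succeq T\delta u .
\]
Thus $\Sigma_u$ is the covariance of a continuous Gaussian process with independent increments and one more coordinate.
Because the increments are independent, adding this coordinate does not change the conditional expectations already defined.
This closes the induction.

For $H=0$ and $u\le0$, the same induction shows that nothing has been revealed.
Then $\mathsf M_u=\ave\sigma=0$ and $\Sigma_u=0$.

\section{Branching of two Parisi diffusions}
\label{app:branch}

To prove Proposition~3, it suffices to show that every sequence of pairs of windows with $\eps\to0$ has a subsequence along which the errors vanish, uniformly in $q$ and $q'$.

\paragraph*{Limit curve.}
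Parametrise $(v,v',\kappa)$ by $w=v+v'$, and continue the curve as a constant beyond its end.
All three functions are nondecreasing, and $\dd\kappa\le\sqrt{\dd v\,\dd v'}\le\dd w/2$.
Along a subsequence they converge uniformly on $[0,2\qM]$.
The pair $(B,B')$ then converges in distribution to a continuous Gaussian martingale with the limiting covariances.

As a function of $w$, the diffusion solves $X=H+B-\int m(v,X)\,\dd\chi(v)$.
Since $m$ and $\chi$ are Lipschitz, Gronwall's inequality shows that $X$ depends continuously on $(B,v)$ in the uniform norm.
So the pair of diffusions converges too.
Write $m,D$ and $m',D'$ for the values along the two limiting diffusions.
Equations~\eqref{eq:clock}, \eqref{eq:rigid} and \eqref{eq:theta} become the exact relations
\begin{equation}
 \kappa=\theta\ave{mm'},\qquad
 \theta=\frac v{\Gamma(v)}=\frac{v'}{\Gamma(v')}\ \ (H>0),\qquad\theta=1\ \ (H=0).
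 \label{eq:limit}
\end{equation}

\paragraph*{Below $\qm$.}
Let $H>0$.
The function $q/\Gamma(q)$ increases strictly on $[0,\qm]$ and equals one on $[\qm,\qM]$.
Hence $v=v'$ as long as either is below $\qm$.
In this range $x=0$, so the two fields are Gaussian, with variance $v$ and covariance $\kappa\le v$.
At fixed $v$, the derivative of $\ave{mm'}$ in the covariance is $\ave{DD'}\le\dot\Gamma(v)<1$.
Therefore
\[
 v-\kappa=\theta\bigl[\Gamma(v)-\ave{mm'}\bigr]\le\dot\Gamma(v)\,(v-\kappa),
\]
which forces $\kappa=v$.
Thus $v=v'=\kappa$ for $w\le2\qm$.

\paragraph*{Above $\qm$.}
For $w\ge2\qm$ we have $\theta=1$.
It\^o's formula applied to Eq.~\eqref{eq:limit} gives $\dd\kappa=\ave{DD'}\dd\kappa$.
By Eq.~\eqref{eq:marginal}, this is
\begin{equation}
 \ave{(D-D')^2}\dd\kappa=0 .
\end{equation}
If $\kappa$ is constant on this range, put $q_*=\qm$.
Otherwise let $w_*$ be the last point of the support of $\dd\kappa$.
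By continuity, $D=D'$ almost surely at $w_*$.
Taking means gives $\chi(v)=\chi(v')$ there.
Since $\chi$ is strictly decreasing on $[\qm,\qM]$, $v$ and $v'$ have a common value $q_*$ at $w_*$.

For $q\le q_*$ define
\[
 G(q,h)=\mathbb E[D(q_*,X_{q_*})\mid X_q=h],\qquad\gamma(q)=\ave{[\partial_hG(q,X_q)]^2}.
\]
The function $D(q_*,\cdot)$ is positive, integrable and Lipschitz, so it vanishes at infinity.
As the drift is bounded, $G(q,\cdot)$ is also positive and vanishes at infinity, and hence is not constant.
For $q>0$ the variable $X_q$ has a positive density, by Girsanov's theorem.
Thus $\gamma(q)>0$.

For $w\le w_*$, the values $G$ and $G'$ along the two diffusions are conditional expectations of the same variable given the joint past.
They are therefore equal.
They satisfy $\dd G=\partial_hG\,\dd B$ and $\dd G'=\partial_hG'\,\dd B'$.
Equating their variances gives $\int_0^v\gamma=\int_0^{v'}\gamma$, so $v=v'$ for all $w\le w_*$.
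Equating their covariance with their variance gives
\[
 \int_0^{w_*}\gamma(v)\,\dd v=\int_0^{w_*}\ave{\partial_hG\,\partial_hG'}\dd\kappa\le\int_0^{w_*}\gamma(v)\,\dd\kappa .
\]
Since $0\le\dd\kappa\le\dd v$, we obtain $\kappa=v$ for $w\le w_*$.

\paragraph*{Conclusion.}
Along the whole limit curve,
\[
 \kappa=\min(v,q_*)=\min(v',q_*),\qquad q_*\ge\qm .
\]
At the end of the curve, Eq.~\eqref{eq:clock} gives $C_{II'}\to q_*$.

By the martingale property, $\ave{M_I(q)M_{I'}(q')}$ equals $\ave{M_uM_u'}$ at $u=\min\{u_I(q),u_{I'}(q')\}$.
At this $u$ we have $\theta\to1$, $v\le q$ and $v'\le q'$, with equality in at least one of the last two in the limit.
Hence $\ave{M_uM_u'}-\min(q,q',q_*)\to0$, uniformly in $q$ and $q'$. $\square$

\end{document}
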